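\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\swapnumbers
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem*{KT}{The criterion of Kato and Takano}
\newtheorem*{Main}{Main Theorem}
\numberwithin{equation}{subsection}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Exp}{\mathcal{E}xp}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\Gm}{\mathbf G_{\rm m}}
\newcommand{\Ga}{\mathbf G_{\rm a}}

\begin{document}

\title[Integrability on $p$-adic spherical spaces]
{Integrability of representations\\ on $p$-adic spherical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exponent criterion of Kato and Takano for square integrability on $p$-adic symmetric spaces is extended to all spherical homogeneous spaces in characteristic zero, to all twisting characters, and to $L^p$ for every $p$. No split or wavefront hypothesis is needed. For non-spherical spaces exponents cease to exist, and the unrestricted analogue in positive characteristic is false.
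\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be the group of rational points of a connected reductive group over a non-archimedean local field $F$ of characteristic zero. An algebraic subgroup $H$ is called {\it spherical} if a minimal parabolic $F$-subgroup has an open orbit on $G/H$. Symmetric subgroups are spherical, and so are the subgroups which define Whittaker, Bessel and Shalika models.

Take a smooth character $\chi$ of $H$, a smooth representation $(\pi,V)$ of $G$ of finite length, and $\lambda\in\Hom_H(V,\chi)$. These data give the {\it $H$-matrix coefficients}
$$
\varphi_{\lambda,v}(g)=\langle\lambda,\pi(g^{-1})v\rangle\qquad(v\in V).
$$
Let $0<p<\infty$ and suppose that $|\chi|^p$ is the modulus character $\delta_H$ of $H$, so that $|\varphi_{\lambda,v}|^p$ is a density on $G/H$. For unimodular $H$ this just means that $\chi$ is unitary. We call $(\pi,\lambda)$ {\it $p$-integrable} if these densities are integrable for all $v$. Integrability modulo the center is included, since the center can be added to $H$.

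For ordinary matrix coefficients and $p=2$, Casselman \cite[4.4.6]{C} characterized this property by the exponents of the normalized Jacquet modules $\pi_P$. For the fixed group of an involution $\sigma$, Kato and Takano \cite{KT1} and Lagier \cite{L} attached to $\lambda$ a linear form $r_P(\lambda)$ on $\pi_P$ for each $\sigma$-split parabolic subgroup $P$. This led to the following result, in which $S_P$ is the $(\sigma,F)$-split component of $P$.

\begin{KT}[{\cite[4.7]{KT2}}]
Let $H$ be symmetric, $\chi=1$, and the residual characteristic odd. A pair $(\pi,\lambda)$ with unitary central character is square integrable modulo the center exactly when, for each $\sigma$-split $P$, every exponent of $S_P$ on which $r_P(\lambda)$ survives has absolute value less than $1$ on $S_P^-\setminus Z_GS_P^1$.
\end{KT}

Sakellaridis and Venkatesh \cite[5.1.1]{SV} constructed the asymptotic maps needed for such a criterion when $G$ is split and $G/H$ is a {\it wavefront} spherical variety. In both settings the stabilizers at infinity contain unipotent radicals of parabolic subgroups, and this is how Jacquet modules enter. That mechanism is missing for general spherical spaces, for instance for ${\rm SO}_{2n+1}/{\rm GL}_n$ with $n\geq2$. The existence of asymptotic maps in general is recorded as unknown in \cite[7.1.1]{Bo}. Yom Din \cite{Y} constructs them along degenerations of $H$, by a method which assumes finiteness of multiplicities. For real spherical spaces, see \cite{KKS}.

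We remove these restrictions by attaching exponents to cocharacters. Let $\varpi$ be a uniformizer and $q$ the order of the residue field. For an $F$-cocharacter $\mu$ of $G$, put $t_\mu=\mu(\varpi)$. Call $\mu$ {\it escaping} if $t_\mu^{-n}H$ tends to infinity in $G/H$ as $n\to\infty$. Let $d(\mu)$ be the largest weight of $\mu$ occurring in a generator of the line $\bigwedge^{\dim\h}\h\subset\bigwedge\g$. The following combines Theorems \ref{asym} and \ref{main}.

\begin{Main}
Let $H$ be any spherical subgroup and $\chi$ any smooth character of $H$.

$(1)$ For every cocharacter $\mu$ and every $(\pi,\lambda)$ there is a smallest finite set $\Exp_\mu(\pi,\lambda)\subset\mathbb C^\times$ such that, for each $v\in V$,
$$
\langle\lambda,\pi(t_\mu)^nv\rangle=\sum_{z\in\Exp_\mu(\pi,\lambda)}z^n\mathcal P_{z,v}(n)\qquad(n\gg0)
$$
with polynomials $\mathcal P_{z,v}$. Each $z$ satisfies an equation $z^k=c\,\omega(a)$, where $\omega$ is an exponent of a Jacquet module $\pi_P$ and $(P,a,c,k)$ lies in a finite set depending only on $(H,\chi,\mu)$.

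$(2)$ Suppose $|\chi|^p=\delta_H$. Then $(\pi,\lambda)$ is $p$-integrable if and only if
$$
|z|^p\,q^{d(\mu)}<1
$$
for every escaping $\mu$ and every $z\in\Exp_\mu(\pi,\lambda)$.

$(3)$ In $(2)$ it suffices to test a finite set of cocharacters, which depends only on $(H,\chi)$.
\end{Main}

Here $G$ need not be split, and $H$ need not be reductive, unimodular, or spherical over $\overline F$. The residual characteristic is arbitrary. Sphericity cannot be weakened, since (1) fails for every non-spherical $H$ and $\chi=1$. In positive characteristic the criterion still holds for the spaces of \cite{KT2}, but it fails for some subgroups with a dense orbit on the flag variety. Our counterexample has an inseparable orbit map, and we do not decide the separable case.

The paper is arranged as follows. Section 1 fixes notation. Section 2 gives a relative Cartan decomposition and a volume estimate. Section 3 proves a vanishing theorem for cuspidal representations, which takes the place of the missing unipotent radicals. In Section 4 we deduce that, on each cone of the decomposition, an $H$-matrix coefficient is a finite sum of products of $H$-matrix coefficients along rays. The criterion follows in Section 5, together with versions for temperedness, boundedness and compact support. Section 6 treats symmetric spaces and the two counterexamples.

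\section{Notation and definitions}

\subsection{Basic notation}

Except where stated in Section 6, $F$ has characteristic zero. Let $\mathcal O$ be its valuation ring, and $\psi$ a character of $F$ trivial on $\mathcal O$ but not on $\varpi^{-1}\mathcal O$. Algebraic groups are written in boldface, their groups of $F$-points in italics, and their Lie algebras in German letters. All algebraic groups, homomorphisms and algebraic representations are defined over $F$. Finite dimensional $F$-spaces carry sup-norms, and $\asymp$ means that the ratio of the two sides lies between positive constants.

Let $\mathbf Z$ be the split component of the center of $\mathbf G$. For a parabolic subgroup $P=MU$, let $A_P$ be the split component of $M$. The finite set of characters of $A_P$ occurring in $\pi_P$ is denoted by $\Exp_{A_P}(\pi_P)$.

Fix an embedding $\mathbf G\subset{\rm GL}_n$, and let $\|g\|$ be the larger of the norms of the matrices $g^{\pm1}$. Put $\Lambda=\g\cap\varpi^eM_n(\mathcal O)$ with $e$ large. Then $\exp$ converges on $\Ad(G)\Lambda$, the sets $K_N=\exp(\varpi^N\Lambda)$ are open compact subgroups, and $\exp$ induces
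$$
\varpi^N\Lambda/\varpi^{2N}\Lambda\simeq K_N/K_{2N}.
$$
We write $K=K_0$, and $\Lambda^*\subset\g^*$ for the dual lattice. An element of $\g^*$ is {\it nilpotent} if all homogeneous invariant polynomials of positive degree vanish at it.

\subsection{Spherical pairs}\label{facts}

A closed subgroup $H\subset G$ is called {\it algebraic} if it has finite index in the group of $F$-points of an algebraic subgroup of $\mathbf G$. The identity component of the latter is denoted by $\mathbf H$. A subspace $\h'\subset\g$ is {\it spherical} if $\h'+\p=\g$ for some minimal parabolic subgroup $\mathbf P$. A {\it spherical pair} $(H,\chi)$ consists of an algebraic $H$ with $\h$ spherical and a smooth character $\chi$ of $H$.

The following known facts will be used repeatedly.
\begin{itemize}
\item[(A)] A spherical $H$ has finitely many orbits on $G/P$ for every parabolic subgroup $P$ \cite[Corollary 1.3]{KZ}. Conversely, an algebraic $H$ with this property is spherical, because an orbit of lower dimension has measure zero.
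\item[(B)] Let a connected reductive group act linearly on $W$, and let $w\in W$ be $F$-rational. If all homogeneous invariants of positive degree vanish at $w$, then some cocharacter contracts $w$ to $0$ \cite[4.3]{Ke}.
\item[(C)] Under a surjective homomorphism of linear algebraic groups, the image of the $F$-points has finite index \cite{BS}, and a positive multiple of any cocharacter lifts.
\item[(D)] An algebraic character of a subgroup of $\mathbf G$ occurs as a subquotient of a representation of $\mathbf G$. Taking top exterior powers, one sees that it is a quotient of two characters which occur on lines in representations of $\mathbf G$.
\end{itemize}

Let $H[m]$ be the subgroup generated by the $m$-th powers in $\mathbf H(F)$. It is open and normal. It contains the unipotent elements and a subgroup of finite index in each split torus, so it is cocompact and hence of finite index.

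\begin{Lemma}\label{char}
Let $\chi$ be a smooth character of an algebraic $H$. There are an integer $m$, a homomorphism
$$
\rho=(\theta_1,\dots,\theta_b,\ell):\mathbf H\to\mathbf D=\Gm^b\times\Ga,
$$
and a character $\chi_D(x,y)=|x_1|^{s_1}\cdots|x_b|^{s_b}\psi(y)$ of $D$, such that $H[m]\subset H$ and $\chi=\chi_D\circ\rho$ on $H[m]$. The component $\ell$ is determined by $\chi$.
\end{Lemma}

\begin{proof}
We may assume $H\subset\mathbf H(F)$. Take a Levi decomposition $\mathbf H=\mathbf R\ltimes\mathbf U$. The divisible group $U$ lies in $H$, and $\chi|_U=\psi\circ\ell$ for a unique homomorphism $\ell:\mathbf U\to\Ga$. By uniqueness, $\ell$ is invariant under the Zariski dense subgroup $R\cap H$ of $\mathbf R$. So it extends uniquely to $\mathbf H$.

Let $R^1$ be the common kernel of the absolute values of the algebraic characters of $R$. The unipotent elements of $R$ generate a perfect subgroup of $H$ which is cocompact in $R^1$. Thus $\chi$ has finite order on $R^1\cap H$. As $R/R^1$ is a lattice, we can choose $\theta_j$ and $s_j$ so that $\chi\cdot(\chi_D\circ\rho)^{-1}$ has finite order. Its kernel contains some $H[m]$.
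\end{proof}

A cocharacter $\nu$ is said to {\it normalize $(H,\chi)$} if $\nu(F^\times)$ normalizes $H$ and fixes $\chi$. It then normalizes $\mathbf H$ and fixes $\rho$.

\section{Relative Cartan decomposition}

In this section $H$ is spherical. The local structure theorem and the decomposition below are due to Knop and Kr\"otz \cite[\S\S4, 13]{KK}, following \cite{Kn} and the real case \cite{KKSS}. We include proofs because we need the supplements (2) and (3) of Proposition \ref{cartan}. Passing to a subgroup of finite index, we assume $H\subset\mathbf H(F)$. For $Y\in\g$ and a function $f$ on $G$, let $Yf(g)$ be the derivative of $f(\exp(xY)g)$ at $x=0$.

\begin{Lemma}\label{lst}
Let $\mathbf P$ be a minimal parabolic subgroup with $\p+\h=\g$, and put $\mathbf O=\mathbf{PH}$. There are a parabolic subgroup $\mathbf Q=\mathbf{LU}\supset\mathbf P$, a function $f\in F[\mathbf G]$, and non-zero vectors $x_1,\dots,x_s$ in irreducible representations $E_1,\dots,E_s$ of $\mathbf L$, with the following properties.

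$(1)$ $\mathbf O=\{f\neq0\}$, and $f$ is semi-invariant under $\mathbf Q$ on the left and under $\mathbf H$ on the right.

$(2)$ The map $\Phi:\mathbf O\to\g^*$ given by $\langle\Phi,Y\rangle=Yf/f$ satisfies $\Phi(ulh)=\Ad^*(u)\Phi(1)$, and its restriction to $\mathbf U$ is a closed embedding.

$(3)$ The group $\mathbf Q\cap\mathbf H$ is the stabilizer of $(x_1,\dots,x_s)$ in $\mathbf L$. It contains all isotropic simple factors of $\mathbf L$.
\end{Lemma}

\begin{proof}
The quotient of $\mathbf P$ by any $F$-subgroup is affine \cite[\S3]{KK}. So $\mathbf O/\mathbf H$ and the open set $\mathbf O$ are affine, and the complement of $\mathbf O$ is a divisor. Since ${\rm Pic}(\mathbf G)$ is finite, this complement is the zero set of some $f$. A unit on a connected algebraic group is a multiple of a character, so $f$ is semi-invariant under $\mathbf P\times\mathbf H$.

Let $\mathbf Q$ be the left stabilizer of the line $Ff$, with unipotent radical $\mathbf U$, and write $f(yg)=\theta(y)f(g)$ for $y\in\mathbf Q$. As $f$ is a highest weight vector, $\theta$ pairs non-trivially with the coroot of every root in $\mathbf U$. Hence $\mathbf U$ acts simply transitively on $\{\xi\in\g^*\mid\xi|_{\mathfrak q}=d\theta\}$. The map $\Phi$ takes values in this affine space, and it is $\mathbf Q$-equivariant and right $\mathbf H$-invariant. So the stabilizer $\mathbf L$ of $\Phi(1)$ in $\mathbf Q$ is a Levi subgroup containing $\mathbf Q\cap\mathbf H$. This gives (1) and (2).

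Now $\mathbf O/\mathbf H\simeq\mathbf U\times\mathbf L/(\mathbf L\cap\mathbf H)$. The second factor is therefore affine and homogeneous under $\mathbf P\cap\mathbf L$. Embedding it as an orbit in a representation gives the $x_j$.

Let $\mathbf M_0\mathbf A$ be a Levi subgroup of $\mathbf P\cap\mathbf L$, with $\mathbf A$ a maximal split torus and $\mathbf M_0$ anisotropic. Let ${\rm pr}$ be the projection of $E_j$ onto its lowest $\mathbf A$-weight space, of weight $\beta$. Since $(\mathbf P\cap\mathbf L)x_j=\mathbf Lx_j$ spans $E_j$, we have ${\rm pr}(x_j)\neq0$. By (B), some homogeneous $\mathbf M_0$-invariant $I$ of positive degree is non-zero at ${\rm pr}(x_j)$. Then $l\mapsto I({\rm pr}(lx_j))$ is a unit on $\mathbf L$, so a positive multiple of $\beta$ extends to a character of $\mathbf L$. Hence $\beta$ is the only weight of $E_j$, and the isotropic simple factors act trivially on $E_j$.
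\end{proof}

In what follows, a {\it cone} for a split torus $\mathbf S$ means the set of lattice points of a rational polyhedral cone in $X_*(\mathbf S)\otimes\mathbb R$.

\begin{Proposition}\label{cartan}
There are a compact set $\Omega\subset G$ and finitely many triples $(\mathbf P,\mathbf S,\mathcal C)$ as follows. In each triple, $\mathbf P$ is a minimal parabolic subgroup with $\p+\h=\g$, $\mathbf S$ is a split torus centralizing $\p\cap\h$, and $\mathcal C$ is a cone for $\mathbf S$. Moreover:

$(1)$ $G$ is the union of the sets $\Omega\,t_\mu^{-1}H$, where $\mu$ runs over the cones $\mathcal C$.

$(2)$ There is a constant $c$ with $\|\mu\|\leq c\,(1+\log\|t_\mu^{-1}h\|)$ for all $\mu\in\mathcal C$ and $h\in H$. In particular, every non-zero $\mu\in\mathcal C$ is escaping.

$(3)$ Every limit of $G$-conjugates of $\h$ in the Grassmannian of $\g$ is spherical.
\end{Proposition}

\begin{proof}
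Start with the data of Lemma \ref{lst}. Define $\iota_j:\mathbf O\to E_j$ by $\iota_j(ulh)=lx_j$. Put $f_0=f$ and $f_j=f^N\iota_j$, with $N$ so large that all $f_j$ are regular on $\mathbf G$. Set
$$
\epsilon(g)=\min_{0\leq j\leq s}\ \frac{\|f_j(g)\|}{\max_{k\in K}\|f_j(kg)\|}.
$$
The denominator is a norm of the right translate $g\cdot f_j$, which lies in a finite dimensional representation $W_j$. Hence $\epsilon$ is right $H$-invariant, it vanishes outside $O$, and $\epsilon(yg)\asymp\epsilon(g)$ for $y$ in a compact subset of $Q$. Derivatives at $1$ are linear maps on $W_j$. So on any set where $\epsilon$ is bounded away from zero,
\begin{equation}\label{bounds}
\Phi,\quad Y\Phi,\quad\text{and}\quad\|Y\iota_j\|/\|\iota_j\|\quad\text{are bounded, uniformly in }Y\in\Lambda.
\end{equation}

For unit vectors $w_j\in W_j$, the number $\max_{k\in K}\min_j\|w_j(k)\|$ is positive, as $K$ is Zariski dense. By compactness it has a lower bound $c_0>0$. Therefore every coset $Kg$ contains a point at which $\epsilon\geq c_0$.

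By (A), $O$ is a finite union of double cosets $P\gamma H$. The functions $g\mapsto f_j(\gamma g)$ arise from $\gamma^{-1}\mathbf P\gamma$ by the same construction, with the vectors $\iota_j(\gamma)$ in place of the $x_j$. So it is enough to construct one triple which accounts for the points $g\in PH$ with $\epsilon(g)\geq c_0$.

In the split component of the center of $\mathbf L$, choose a subtorus $\mathbf S$ complementary to the largest subtorus contained in $\mathbf H$. It centralizes $\p\cap\h\subset\mathfrak l$, and $\mathbf S\cap\mathbf H$ is finite. By \ref{lst}(3) and the compactness of anisotropic groups, we can write $g=u\,l\,t_\mu^{-1}h$ with $u\in U$, $\mu\in X_*(\mathbf S)$, $h\in H$, and $l$ in a fixed compact subset of $L$. By \eqref{bounds} and \ref{lst}(2), $u$ is bounded as well. Hence $\epsilon(t_\mu^{-1})$ is bounded away from zero.

The torus $\mathbf S$ acts on $E_j$ by a character $\beta_j$. Decomposing each $f_j\in W_j$ into weight vectors, we find a finite set $B$ of characters of $\mathbf S$ with
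$$
\epsilon(t_\mu^{-1})^{-1}\asymp\max_{\beta\in B}q^{\langle\beta,\mu\rangle}.
$$
Let $\mathcal C=\{\mu\mid\langle\beta,\mu\rangle\leq0\text{ for all }\beta\in B\}$. The lattice points at which all $\langle\beta,\mu\rangle$ are below a given bound lie in finitely many translates of $\mathcal C$. This proves (1).

For $\mu\in\mathcal C$ and $g=t_\mu^{-1}h$, the number $\epsilon(g)$ is bounded away from zero. So $\log\|f_j(g)\|=O(1+\log\|g\|)$ for all $j$. The same bound then holds for $\log\|\iota_j(g)\|$, and thus for $\langle\beta_j,\mu\rangle$. The common kernel of the $\beta_j$ is the finite group $\mathbf S\cap\mathbf H$, so (2) follows.

For (3), let $a=t_\mu^{-1}$ with $\mu\in\mathcal C$, and let $Y\in\Lambda$. Write $Y\equiv Y_{\mathfrak u}+Y_{\mathfrak l}$ modulo $\Ad(a)\h$, with $Y_{\mathfrak u}\in\mathfrak u$ and $Y_{\mathfrak l}\in\mathfrak l$. Since $\Phi$ and $\iota_j$ are right $H$-invariant,
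$$
Y\Phi(a)=\ad^*(Y_{\mathfrak u})\Phi(1),\qquad Y\iota_j(a)=\beta_j(a)\,Y_{\mathfrak l}x_j .
$$
By \eqref{bounds}, $Y_{\mathfrak u}$ is bounded, and $Y_{\mathfrak l}$ is bounded modulo $\mathfrak l\cap\h\subset\Ad(a)\h$. Also $\mathfrak l=(\mathfrak l\cap\p)+(\mathfrak l\cap\h)$. So there is a compact set $B'\subset\p$, independent of $a$, with $\Lambda\subset\Ad(a)\h+B'$. This inclusion persists for every limit of the spaces $\Ad(a)\h$. By (1), every limit of conjugates of $\h$ is conjugate to such a limit.
\end{proof}

\subsection{Volumes}\label{volume}

Let $u_H$ generate $\bigwedge^{\dim\h}\h\subset\bigwedge\g$, and put $\Delta(g)=\|g\cdot u_H\|$, using the norm defined by $\Lambda$. Then $\Delta(gh)=\delta_H(h)\Delta(g)$, where $\delta_H(h)=|\det\Ad(h)|_\h|$. For $N$ large and all $g\in G$,
$$
H\cap g^{-1}K_Ng=\exp\bigl(\h\cap\varpi^N\Ad(g^{-1})\Lambda\bigr),
$$
and the Jacobian of $\exp$ has absolute value $1$ on this lattice. A basis of $\Ad(g)\h\cap\Lambda$ has exterior product of norm $1$. Hence $\vol(H\cap g^{-1}K_Ng)$ is a constant multiple of $\Delta(g)^{-1}$. If $|\chi|^p=\delta_H$ and $v\in V^{K_N}$, it follows that, up to a positive constant,
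\begin{equation}\label{sum}
\int_{G/H}|\varphi_{\lambda,v}|^p=\sum_{g\in K_N\backslash G/H}|\varphi_{\lambda,v}(g)|^p\,\Delta(g).
\end{equation}
For cocharacters $\mu,\mu_1,\dots,\mu_r$ of a split torus and $n,n_i\geq0$, the weight decomposition of $u_H$ gives
\begin{equation}\label{growth}
\Delta(t_\mu^{-n})\asymp q^{nd(\mu)},\qquad
\Delta(t_{\mu_1}^{-n_1}\cdots t_{\mu_r}^{-n_r})\leq c\prod_iq^{n_id(\mu_i)}.
\end{equation}

\section{A vanishing theorem for cuspidal representations}

The aim of this section is the following statement. Its proof adapts Howe's method \cite{Ho} of lowering the level of a vector by contracting a nilpotent element. The flow used in Lemma \ref{null} is in the spirit of Knop's study of the cotangent bundle \cite{Kn}.

\begin{Proposition}\label{cusp}
Let $(H,\chi)$ be a spherical pair with $Z\subset H$. Suppose that it is normalized by a cocharacter $\nu$ whose image is not contained in $\mathbf H$. Then $\Hom_H(V,\chi)=0$ for every irreducible cuspidal representation $(\pi,V)$ of $G$.
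\end{Proposition}

Put $\mathbf J=\mathbf H\,\nu(\Gm)$, and let $\alpha$ be a character of $\mathbf J$ with kernel $\mathbf H$. The homomorphism $\ell$ of Lemma \ref{char} extends to $\mathbf J$, trivially on $\nu(\Gm)$. Let $\mathfrak k\subset\mathfrak j$ be the kernel of $d\ell$.

\begin{Lemma}\label{bounded}
There is a constant $c$ such that, for each $g\in G$, some $Y\in\mathfrak k$ satisfies $d\alpha(Y)=1$ and $\|\Ad(g)Y\|\leq c$.
\end{Lemma}

\begin{proof}
Apply Proposition \ref{cartan} to $J$, and consider one of the triples $(\mathbf P,\mathbf S,\mathcal C)$. The dense $\mathbf H$-orbit in $\mathbf G/\mathbf P$ is stable under $\mathbf J$, so it is the dense $\mathbf J$-orbit. Thus $\h+\p=\g$, and $\mathfrak j=\h+(\mathfrak j\cap\p)$. Choose $Y_0\in\mathfrak j\cap\p$ with $d\alpha(Y_0)=1$. Replacing it by its semisimple part, we have $Y_0\in\mathfrak k$. For $g=y\,t_\mu^{-1}j$ with $y\in\Omega$, $\mu\in\mathcal C$ and $j\in J$, take $Y=\Ad(j^{-1})Y_0$. Then $\Ad(g)Y=\Ad(y)Y_0$ is bounded.
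\end{proof}

By (D), there are representations $W_1,W_2$ of $\mathbf G/\mathbf Z$ and $\mathbf J$-eigenvectors $w_i\in W_i$ whose characters have quotient $\alpha$. Let $\mathcal Y$ be the closure of the $G$-orbit of $(\mathfrak k,[w_1],[w_2])$ in the compact space ${\rm Gr}(\g)\times\mathbb P(W_1)\times\mathbb P(W_2)$.

At a point $(\mathfrak k',[w_1'],[w_2'])$ of $\mathcal Y$, the algebra $\mathfrak k'$ acts on $w_i'$ by a linear form $\theta_i'$. Put $\alpha'=\theta_1'-\theta_2'$. The conclusion of Lemma \ref{bounded} is preserved by conjugation and by limits, so it holds for $(\mathfrak k',\alpha')$. In particular $\ker\alpha'$ is a hyperplane of $\mathfrak k'$, and it varies continuously on $\mathcal Y$.

\begin{Lemma}\label{null}
There are positive integers $e_1,e_2$ with the following property. For any point of $\mathcal Y$ and any nilpotent $\xi\in\g^*$ vanishing on $\ker\alpha'$, the closure of the $G$-orbit of
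$$
(w',\xi),\qquad w'=(w_1')^{\otimes e_1}\otimes(w_2')^{\otimes e_2},
$$
contains $0$.
\end{Lemma}

\begin{proof}
We first show that {\it a nilpotent $\eta$ vanishing on $\ker\alpha'$ vanishes on $\mathfrak k'$}. The number $\langle\eta,Y\rangle$ is the same for all $Y\in\mathfrak k'$ with $\alpha'(Y)=1$. By Lemma \ref{bounded}, its absolute value is at most $c\|\Ad^*(g)\eta\|$ for every $g\in G$. By (B) it is zero.

Choose finitely many generators of the algebra of invariants on $W_1\times W_2\times\g^*$, homogeneous in each variable. The {\it bidegree} of a generator is the pair of its degrees in $W_1$ and $W_2$. Take $(e_1,e_2)$ not proportional to any non-zero bidegree.

Suppose the assertion fails. By (B) and the nilpotency of $\xi$, some invariant of positive degree in $w'$ is non-zero at $(w',\xi)$. Expressing it through the generators, we find two generators $I,I'$ which are non-zero at $(w_1',w_2',\xi)$ and whose bidegrees satisfy $\kappa=d_1d_2'-d_2d_1'\neq0$. Consider the rational function
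$$
R(\eta)=I(w_1',w_2',\eta)^{d_1'+d_2'}\big/I'(w_1',w_2',\eta)^{d_1+d_2}
$$
on $\g^*$. It is regular and non-zero at $\xi$. The invariance of $I$ and $I'$ gives
$$
dR_\eta(\ad^*(Y)\eta)=-\kappa\,\alpha'(Y)R(\eta)\qquad(Y\in\mathfrak k').
$$
Regard $dR_\eta$ as an element of $\g$. By Cauchy's existence theorem, which is valid over $F$, the equation $\dot\eta=\ad^*(dR_\eta)\eta$ has a convergent power series solution $\eta(x)$ with $\eta(0)=\xi$. Invariant polynomials are constant along it, so $\eta(x)$ is nilpotent. For $Y\in\mathfrak k'$ we have
$$
\frac{d}{dx}\langle\eta,Y\rangle=-dR_\eta(\ad^*(Y)\eta)=\kappa\,\alpha'(Y)R(\eta).
$$
So for small $x\neq0$, the form $\eta(x)$ vanishes on $\ker\alpha'$ but not on $\mathfrak k'$. This contradicts the first paragraph.
\end{proof}

\subsection{Proof of Proposition \ref{cusp}}

Put $w=w_1^{\otimes e_1}\otimes w_2^{\otimes e_2}$. Let $H^1$ be the open subgroup of $H\cap\mathbf H(F)$ which acts on $w$ by units. It contains $Z$. Suppose that $\Hom_H(V,\chi)$ contains some $\lambda_0\neq0$.

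{\it Step 1: a form with compact support.} For $\tilde v$ in the contragredient, define an element of $\Hom_{H^1}(V,\chi)$ by
$$
\langle\lambda_{\tilde v},v\rangle=\int_{H^1/Z}\langle\tilde v,\pi(h)v\rangle\,\chi(h)^{-1}\,dh,
$$
with a right Haar measure. Its $H^1$-matrix coefficients are compactly supported modulo $H^1$. By Schur orthogonality, there are $v_0$ and $\tilde v_0$ such that
$$
\langle\lambda_0,v\rangle=\int_{G/Z}\langle\tilde v_0,\pi(g)v\rangle\,\langle\lambda_0,\pi(g^{-1})v_0\rangle\,dg
$$
for all $v$. Split this integral over the double cosets $K_NgH^1$, where $K_N$ fixes $v_0$ and $\tilde v_0$. It becomes a finite linear combination of numbers $\langle\lambda_{\tilde v},v\rangle$. So some $\lambda=\lambda_{\tilde v}$ is non-zero.

{\it Step 2: extremal points.} For large $N$, the set
$$
X_N=\{g\in G\mid\lambda\circ\pi(g^{-1})\text{ is non-zero on }V^{K_{2N}}\}
$$
is non-empty, and it is compact modulo $H^1$ by admissibility. Choose $g_N\in X_N$ with $\|g_Nw\|$ minimal. As $K_N/K_{2N}$ is abelian, there are $v_N\in V^{K_{2N}}$ and $\xi_N\in\Lambda^*$ such that $\langle\lambda,\pi(g_N^{-1})v_N\rangle\neq0$ and
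\begin{equation}\label{type}
\pi(\exp Y)v_N=\psi\bigl(\varpi^{-2N}\langle\xi_N,Y\rangle\bigr)v_N\qquad(Y\in\varpi^N\Lambda).
\end{equation}
Along a subsequence, $\xi_N$ tends to some $\xi$, and $g_N\cdot(\mathfrak k,[w_1],[w_2])$ tends to a point $(\mathfrak k',[w_1'],[w_2'])$ of $\mathcal Y$.

The limit $\xi$ is nilpotent. Indeed, $V$ is spanned by the translates of one vector, fixed by some $K_{N_0}$. So the character in \eqref{type} is trivial on $K_N\cap yK_{N_0}y^{-1}$ for some $y\in G$. Passing to dual lattices gives
$$
\xi_N\in\varpi^N\Lambda^*+\varpi^{2N-N_0}\Ad^*(G)\Lambda^*.
$$
Hence every homogeneous invariant of positive degree vanishes at $\xi$.

The limit $\xi$ vanishes on $\ker\alpha'$. Indeed, for large $N$ and $Y\in\h\cap\mathfrak k\cap\varpi^N\Ad(G)\Lambda$, the element $\exp Y=\exp(Y/m)^m$ lies in a compact subgroup of $H[m]$. So it lies in $H^1$, and $\chi(\exp Y)=\psi(d\ell(Y))=1$ by Lemma \ref{char}. Comparing with \eqref{type}, we get $|\langle\xi_N,Y\rangle|\leq q^{-N}$ for all $Y\in\Lambda\cap\Ad(g_N)(\h\cap\mathfrak k)$. The spaces $\Ad(g_N)(\h\cap\mathfrak k)$ tend to $\ker\alpha'$.

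{\it Step 3: the contradiction.} By Lemma \ref{null} there is $y\in G$ with $\|yw'\|<\|w'\|$ and $\Ad^*(y)\xi\in\Lambda^*$. For large $N$ in the subsequence,
$$
\|yg_Nw\|<\|g_Nw\|,\qquad\Ad^*(y)\xi_N\in\Lambda^*,\qquad\Ad(y^{-1})\varpi^{2N}\Lambda\subset\varpi^N\Lambda.
$$
The last two relations and \eqref{type} show that $\pi(y)v_N$ is fixed by $K_{2N}$. Therefore $yg_N\in X_N$, and the first relation contradicts the choice of $g_N$. \qed

\section{Asymptotic behavior of $H$-matrix coefficients}

We first study a cocharacter which normalizes the pair. The general case is then reduced to this one by degenerating the pair.

\subsection{Lists}

A {\it list} is a finite set $\mathcal L$ of quadruples $(P,a,c,k)$, where $P=MU$ is a parabolic subgroup, $a\in A_P$, $c\in\mathbb C^\times$, and $k$ is a positive integer. For $\pi$ of finite length, it defines the finite set
$$
\mathcal L(\pi)=\{z\in\mathbb C^\times\mid z^k=c\,\omega(a)\text{ for some }(P,a,c,k)\in\mathcal L,\ \omega\in\Exp_{A_P}(\pi_P)\}.
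$$
Let $V_{H,\chi}$ be the quotient of $V$ by the span of the vectors $\pi(h)v-\chi(h)v$. Its dual is $\Hom_H(V,\chi)$.

\begin{Proposition}\label{finite}
Suppose that $\mu$ normalizes the spherical pair $(H,\chi)$. There is a list $\mathcal L$ such that, for every $(\pi,V)$ of finite length, the operator $\pi(t_\mu)$ on $V_{H,\chi}$ is annihilated by a non-zero polynomial whose roots lie in $\mathcal L(\pi)$.
\end{Proposition}

\begin{proof}
Put $t=t_\mu$. We may assume that $H=H[m]$ and $\chi=\chi_D\circ\rho$ as in Lemma \ref{char}. Since coinvariants are right exact, we may also assume $\pi$ irreducible. Then $\pi$ is a quotient of ${\rm Ind}_P^G\tau$ with $\tau$ irreducible cuspidal. The central character $\omega$ of $\tau$ is an exponent of $\pi$ along the opposite of $P$ \cite[4.2.5]{C}.

By (A), $P\backslash G/H$ is finite, so a power of $t$ preserves every double coset. It then preserves the filtration of ${\rm Ind}_P^G\tau$ by supports. It suffices to show that a further power of $t$ acts on the $(H,\chi)$-equivariant forms on each graded piece by a scalar $c\,\omega(a)$, where the power, $a$ and $c$ do not depend on $\tau$. Conjugating $P$, we may consider the piece belonging to $PH$.

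By Frobenius reciprocity \cite[2.29]{BZ}, the equivariant forms on this piece correspond to the elements $\beta$ of $\Hom_{P\cap H}(\tau,\chi\delta)$, where $\delta$ is a product of powers of modulus characters. The correspondence is given by integration over $(P\cap H)\backslash H$. By a change of variables, an element $y\in P$ which normalizes $H$ and fixes $\chi$ acts by $\beta\mapsto c_y\,\beta\circ\tau(y)$, with $c_y>0$ independent of $\tau$.

A power of $t$ lies in $PH$, so the group
$$
\{(h,x)\in\mathbf H\rtimes\Gm\mid h\mu(x)\in\mathbf P\}
$$
maps onto $\Gm$. By (C) there is a cocharacter $\nu$ of $\mathbf P$ with $\nu(x)\in\mathbf H\,\mu(x)^k$ for some $k>0$. It normalizes $(H,\chi)$. Since $\mathbf H(F)/H$ is finite, we may replace $\nu$ and $k$ by multiples so that $t_\nu\in Ht^k$. Thus $t^k$ acts as a constant multiple of $\beta\mapsto\beta\circ\tau(t_\nu)$.

Let $R$ be the image of $P\cap H$ in $M=P/U$, and $\bar\nu$ the image of $\nu$. The group $R$ is algebraic by (C). Two minimal parabolic subgroups of $P$ which are conjugate under $H$ are conjugate under $P\cap H$. So $R$ is spherical in $M$ by (A). A non-zero $\beta$ transforms under $RA_P$ by a smooth character, and $\bar\nu$ normalizes the resulting pair.

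If $\bar\nu$ does not lie in the connected algebraic group attached to $RA_P$, then $\beta=0$ by Proposition \ref{cusp}. Otherwise a power of $t_{\bar\nu}$ equals $ra$ with $r\in R$ and $a\in A_P$. This element acts on every $\beta$ by $\chi\delta(\tilde r)\,\omega(a)$, where $\tilde r\in P\cap H$ is a fixed lift of $r$.
\end{proof}

For cocharacters $\mu_1,\dots,\mu_r$ of a split torus and $n\in\mathbb Z_{\geq0}^r$, write $t_i=t_{\mu_i}$ and $t^n=t_1^{n_1}\cdots t_r^{n_r}$.

\begin{Proposition}\label{rec}
Let $(H,\chi)$ be a spherical pair and $\mathbf S\subset\mathbf G$ a split torus. Then $X_*(\mathbf S)$ is a finite union of cones with the following property. If $\mu_1,\dots,\mu_r$ lie in one of them, there is a list $\mathcal L$, and for each $\pi$ of finite length there are non-zero polynomials $\mathcal Q_i$ with roots in $\mathcal L(\pi)$, such that for every $v\in V$ and $\lambda\in\Hom_H(V,\chi)$
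\begin{equation}\label{recurrence}
\langle\lambda,\pi(t^n)\,\mathcal Q_i(\pi(t_i))v\rangle=0\quad\text{whenever }n_i\geq N.
\end{equation}
Here $N$ depends on $v$, but not on the other coordinates of $n$.
\end{Proposition}

\begin{proof}
Take $m$ and $\rho$ as in Lemma \ref{char}, and let $\mathbf\Gamma\subset\mathbf G\times\mathbf D$ be the graph of $\rho$. Extend $\pi$ to a representation $\pi'$ of $G\times D$ by letting $D$ act through $\chi_D^{-1}$.

{\it Step 1: a family of groups.} Let $\mathbf S$ act on $\mathbf G\times\mathbf D$ by conjugation. Embed this affine variety equivariantly as a closed subvariety of a representation, and complete the latter to a projective space. The closure of $\mathbf\Gamma$ defines a point of a Hilbert scheme, which we embed equivariantly in a projective space. Let $B$ be the set of $\mathbf S$-weights of a vector representing this point. For $\beta_0\in B$, take the cone on which $\beta_0\geq\beta$ for all $\beta\in B$. These cones cover $X_*(\mathbf S)$.

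Let $\mu_1,\dots,\mu_r$ lie in one of them, and put $\mu(x)=\prod_i\mu_i(x_i)$. The map $x\mapsto\mu(x)^{-1}\mathbf\Gamma\mu(x)$ from $\Gm^r$ to the Hilbert scheme extends to $\mathbf A^r$, as one sees by normalizing the $\beta_0$-component. We obtain a flat family of closed subschemes $\mathbf\Gamma_x\subset\mathbf G\times\mathbf D$, for $x\in\mathbf A^r$. It is a group scheme over the dense open set $\Gm^r$, hence everywhere by flatness. Its fibers are smooth because the characteristic is zero, so the family is smooth. Consequently ${\rm Lie}(\mathbf\Gamma_x)$ varies continuously, and every point of $\Gamma_x$ lies on a continuous local section over $F^r$. If $x_i=0$, then $\mu_i$ normalizes $\mathbf\Gamma_x$.

For $x\in F^r$, let $V(x)$ be the span of the vectors $\pi'(\gamma^m)v-v$ with $\gamma\in\Gamma_x$ and $v\in V$. By the existence of local sections and the smoothness of $\pi'$,
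\begin{equation}\label{open}
\{x\in F^r\mid v'\in V(x)\}\text{ is open, for each }v'\in V.
\end{equation}
If $x=(\varpi^{n_1},\dots,\varpi^{n_r})$, then $\lambda\circ\pi(t^n)$ vanishes on $V(x)$.

{\it Step 2: the special fibers.} By (D), $\theta_j(h)$ is an eigenvalue of $h$ in a fixed representation of $\mathbf G$. This is a closed condition on $\mathbf G\times\mathbf D$, invariant under conjugation, so it holds on every $\mathbf\Gamma_x$. Hence $\mathbf\Gamma_x\cap\mathbf D$ lies in $\Ga$, and it is either $\Ga$ or trivial.

In the first case $V(x)=V$, as $\psi$ is non-trivial. In the second case the identity component of $\mathbf\Gamma_x$ is the graph of a homomorphism $\rho_x:\mathbf H_x\to\mathbf D$. The Lie algebra $\h_x$ is a limit of conjugates of $\h$, so it is spherical by \ref{cartan}(3). The space $V/V(x)$ is a quotient of the coinvariants of the spherical pair $(H_x[m],\chi_D\circ\rho_x)$.

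Apply Proposition \ref{finite} to $\mu_i$ and the finitely many $x\in\{0,1\}^r$ with $x_i=0$. This gives $\mathcal L$ and $\mathcal Q_i$ such that
$$
\mathcal Q_i(\pi(t_i))V\subset V(x)
$$
for these $x$. Translating by the elements $\pi(t^n)^{-1}$, which commute with $\pi(t_i)$, we get the same inclusion for all $x$ with $x_i=0$ in the compact set $T=\{0,1,\varpi,\varpi^2,\dots\}^r$.

Now fix $v$. By \eqref{open} and compactness, $\mathcal Q_i(\pi(t_i))v\in V(x)$ for all $x\in T$ with $|x_i|$ small enough. This is \eqref{recurrence}.
\end{proof}

\begin{Theorem}\label{asym}
Let $(H,\chi)$ be a spherical pair, $\pi$ of finite length, and $\lambda\in\Hom_H(V,\chi)$.

$(1)$ For each cocharacter $\mu$ there is a list $\mathcal L$, independent of $(\pi,\lambda)$, such that for every $v\in V$
$$
\langle\lambda,\pi(t_\mu)^nv\rangle=\sum_{z\in\mathcal L(\pi)}z^n\mathcal P_{z,v}(n)\qquad(n\gg0)
$$
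with uniquely determined polynomials $\mathcal P_{z,v}$.

$(2)$ Let $\mu_1,\dots,\mu_r$ lie in one of the cones of Proposition \ref{rec}. For every $v\in V$ there are finitely many vectors $v_{ij}\in V$ such that
$$
\langle\lambda,\pi(t^n)v\rangle=\sum_j\prod_{i=1}^r\langle\lambda,\pi(t_i)^{n_i}v_{ij}\rangle\qquad\text{for all }n\in\mathbb Z_{\geq0}^r.
$$
\end{Theorem}

\begin{proof}
Part (1) follows from the linear recurrence \eqref{recurrence} with $r=1$.

For (2), fix all coordinates of $n$ except $n_i$. The left side becomes a sequence of the form $n_i\mapsto\langle\lambda,\pi(t_i)^{n_i}v'\rangle$. All these sequences satisfy the same recurrence for $n_i\geq N$, so they span a finite dimensional space $\mathcal E_i$. An element of $\mathcal E_i$ is determined by its values at finitely many fixed points. Interpolating in one variable after another shows that the left side lies in $\mathcal E_1\otimes\dots\otimes\mathcal E_r$.
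\end{proof}

\section{The main theorem}

\subsection{Exponents along cocharacters}

Fix a spherical pair $(H,\chi)$. In the notation of Theorem \ref{asym}, put
$$
\Exp_\mu(\pi,\lambda)=\{z\mid\mathcal P_{z,v}\neq0\text{ for some }v\in V\},
$$
and consider the condition
\begin{equation}\label{sharp}
|z|^p\,q^{d(\mu)}<1\quad\text{for all }z\in\Exp_\mu(\pi,\lambda).\tag{$\sharp_\mu$}
\end{equation}

Intersect the cones of Proposition \ref{cartan} with those of Proposition \ref{rec}, and subdivide them so that none contains a line. Each resulting cone is a finitely generated monoid. Choose non-zero generators for each, and let $\Sigma$ be the finite set of all of them. It is chosen in terms of $(H,\chi)$ alone. By \ref{cartan}(2), its elements are escaping.

\begin{Theorem}\label{main}
Let $0<p<\infty$ and $|\chi|^p=\delta_H$. For $(\pi,V)$ of finite length and $\lambda\in\Hom_H(V,\chi)$, the following are equivalent.
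\begin{enumerate}
\item $(\pi,\lambda)$ is $p$-integrable.
\item \eqref{sharp} holds for every escaping cocharacter $\mu$.
\item \eqref{sharp} holds for every $\mu\in\Sigma$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Assume (1), and let $\mu$ be escaping. Each double coset $K_NgH$ contains only finitely many of the elements $t_\mu^{-n}$. By \eqref{sum} and \eqref{growth},
$$
q^{nd(\mu)/p}\,\langle\lambda,\pi(t_\mu)^nv\rangle\longrightarrow0
$$
for every $v$. An exponential polynomial tends to zero only if all of its bases have absolute value less than $1$. This gives (2), and (2) contains (3).

Assume (3), and take $v\in V^{K_N}$. Cover $\Omega$ by finitely many cosets $K_Ny$. By \ref{cartan}(1), every double coset in \eqref{sum} contains an element $y(t^n)^{-1}$, where $t^n$ is formed with the generators $\mu_1,\dots,\mu_r$ of one of the cones. Let $b_i$ be the maximum of $|z|^pq^{d(\mu_i)}$ over $\Exp_{\mu_i}(\pi,\lambda)$, or $1/2$ if this set is empty. Apply Theorem \ref{asym}(2) to $\pi(y^{-1})v$, then Theorem \ref{asym}(1) to each factor. Together with \eqref{growth}, this gives constants $c$ and $e$ such that
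\begin{equation}\label{estimate}
\bigl|\varphi_{\lambda,v}(y(t^n)^{-1})\bigr|^p\,\Delta(y(t^n)^{-1})\leq c\prod_{i=1}^r(1+n_i)^e\,b_i^{\,n_i}.
\end{equation}
Since all $b_i<1$, the right side is summable over $n$. There are finitely many $y$ and finitely many cones, so \eqref{sum} converges.
\end{proof}

The same argument settles the neighboring growth conditions. For symmetric spaces, compact support was treated in \cite{KT1} and temperedness in \cite{DH}. When $|\chi|^2=\delta_H$, we call $(\pi,\lambda)$ {\it tempered} if each function $|\varphi_{\lambda,v}(g)|^2\Delta(g)$ is bounded by a polynomial in $\log\|g\|$.

\begin{Proposition}
$(1)$ All $\varphi_{\lambda,v}$ are compactly supported modulo $H$ if and only if $\Exp_\mu(\pi,\lambda)$ is empty for every $\mu\in\Sigma$.

$(2)$ Let $\chi$ be unitary. All $\varphi_{\lambda,v}$ are bounded if and only if, for every $\mu\in\Sigma$ and $z\in\Exp_\mu(\pi,\lambda)$, either $|z|<1$, or $|z|=1$ and all $\mathcal P_{z,v}$ are constant.

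$(3)$ Let $|\chi|^2=\delta_H$. Then $(\pi,\lambda)$ is tempered if and only if $|z|^2q^{d(\mu)}\leq1$ for every $\mu\in\Sigma$ and $z\in\Exp_\mu(\pi,\lambda)$.

$(4)$ Let $H$ be unimodular and $\chi$ unitary. The numbers $p\in(0,\infty)$ for which $(\pi,\lambda)$ is $p$-integrable form an open interval, possibly empty.
\end{Proposition}

\begin{proof}
In (1)--(3), necessity follows by restricting to the points $t_\mu^{-n}$. Sufficiency in (1) and (2) follows from \ref{cartan}(1) and \ref{asym}(2), because every factor is then eventually zero, respectively bounded. For (3), use \eqref{estimate} with $b_i\leq1$. As the cones contain no lines, \ref{cartan}(2) gives $n_i=O(1+\log\|g\|)$ for $g\in\Omega(t^n)^{-1}H$. Part (4) holds because \ref{main}(3) consists of finitely many strict inequalities $p\log|z|+d(\mu)\log q<0$.
\end{proof}

\section{Examples}

We compare the criterion with that of \cite{KT2}, and then examine the two standing hypotheses.

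\subsection{Symmetric spaces}

Let $F$ be any non-archimedean local field of odd residual characteristic, and use the notation of \cite{KT2}. Take $H=Z_0G^\sigma$, with $\chi$ unitary and trivial on $G^\sigma$.

For a minimal $\sigma$-split parabolic subgroup $P_0$, let $P_1,\dots,P_r$ be the maximal ones containing it. Choose cocharacters $\mu_i$ of $S_{P_i}$ with $t_i\in S_{P_i}^-\setminus Z_0S_{P_i}^1$. By \cite[2.1]{KT2}, finitely many such families $(t^n)^{-1}$ cover $G/H$ up to a compact subset of $G$. By \cite[3.3]{KT2}, the recurrence \eqref{recurrence} holds for them, and
$$
\Exp_{\mu_i}(\pi,\lambda)=\bigl\{\delta_{P_i}(t_i)^{1/2}\omega(t_i)\bigm|\omega\in\Exp_{S_{P_i}}(\pi_{P_i},r_{P_i}(\lambda))\bigr\}.
$$
By \cite[2.6]{KT2}, the volume of the orbit of $(t^n)^{-1}H$ under an open compact subgroup is comparable to $\prod_i\delta_{P_i}(t_i)^{-n_i}$. The proofs of \ref{asym}(2) and \ref{main} need nothing else. So $(\pi,\lambda)$ is $p$-integrable if and only if
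$$
|\omega(s)|<\delta_P(s)^{\frac1p-\frac12}
$$
for all maximal $\sigma$-split $P$, all $\omega\in\Exp_{S_P}(\pi_P,r_P(\lambda))$ and all $s\in S_P^-\setminus Z_0S_P^1$. The case $p=2$ is \cite[4.7, 4.8]{KT2}.

\subsection{Non-spherical subgroups}

Let $F$ have characteristic zero, and let $H$ be algebraic but not spherical. We show that {\it part $(1)$ of the Main Theorem fails for $(H,1)$.}

Let $P$ be a minimal parabolic subgroup and $\pi$ the representation on smooth densities on $G/P$. It is a principal series, so it has finite length. As $\mathbf H$ has no dense orbit on $\mathbf G/\mathbf P$, Rosenlicht's theorem gives a non-constant $H$-invariant rational function $R$ on $\mathbf G/\mathbf P$, defined over $F$. We may assume that $R$ is regular and zero at some $y\in G/P$.

Choose $\mu$ so that $t_\mu$ contracts a neighborhood of $y$ to $y$, and take a probability density $v$ supported in that neighborhood. The zero set of $R$ has measure zero. So there is a sequence $\infty=\varepsilon_0>\varepsilon_1>\cdots$, tending to $0$, such that $\pi(t_\mu)^nv$ gives mass at least $1/2$ to $\{|R|\geq\varepsilon_n\}$. Let $\phi$ be the function equal to $1/n$ on $\{\varepsilon_n\leq|R|<\varepsilon_{n-1}\}$. Integration against $\phi$ is an $H$-invariant form $\lambda$. The sequence $\langle\lambda,\pi(t_\mu)^nv\rangle$ tends to $0$ and is at least $1/(2n)$. So it is not eventually an exponential polynomial.

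\subsection{A counterexample in positive characteristic}

Let $F=\mathbb F_q((\varpi))$ have characteristic $\kappa$, and let $\mathbf G={\rm GL}_2$. The smooth torus $\mathbf T=\{{\rm diag}(a^{\kappa+1},a)\}$ has a dense orbit on $\mathbb P^1$. We work modulo the center, with
$$
H=ZT=Z\cdot\{{\rm diag}(a^\kappa,1)\mid a\in F^\times\}.
$$
Let $\pi$ be irreducible cuspidal with trivial central character. We construct {\it an $H$-invariant form which is not square integrable, although all its $H$-matrix coefficients vanish eventually along every escaping cocharacter.}

Take $\psi(x)$ to depend only on the coefficient of $\varpi^{-1}$ in $x$. It is then trivial on $\kappa$-th powers. Realize $\pi$ in its Kirillov model $C_c^\infty(F^\times)$, with the invariant inner product of $L^2(F^\times)$. Let $v_0$ be the characteristic function of $\mathcal O^\times$. For $k$ a power of $2$, put
$$
b_k=\varpi^{-2\kappa k}(1+\varpi^{\kappa k+1}),\qquad
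v_k=\pi\begin{pmatrix}1&b_k\\0&1\end{pmatrix}v_0,
$$
so that $v_k(x)=\psi(b_kx)v_0(x)$. Define $H$-invariant forms by
$$
\langle\lambda_k,v\rangle=\int_{H/Z}(\pi(h)v,v_k)\,dh .
$$
At $x=(1+\varpi^{\kappa k+1})^{-1}$ we have $v_k(a^\kappa x)=v_0(a)$. So the average of $v_k$ over $H/Z$ is a non-zero locally constant function, and $\lambda_k\neq0$.

Identify the vertices of the Bruhat--Tits tree with the balls in $F$, and put $o=\mathcal O$. The balls containing $0$ form an apartment on which $H$ acts cocompactly. The vertex $b_k+\mathcal O$ has distance $2\kappa k$ from it. By cuspidality, if $\langle\lambda_k,\pi(g)v\rangle\neq0$, then $Hg\cdot o$ comes within a distance of $b_k+\mathcal O$ which is bounded in terms of $v$ alone.

Hence $\lambda=\sum_kc_k\lambda_k$ is a well-defined form for any constants $c_k$. The non-zero functions $\varphi_{\lambda_k,v_0}$ are compactly supported on $G/H$, with disjoint supports for large $k$. Choose $c_k$ so that each $c_k\varphi_{\lambda_k,v_0}$ has $L^2$-norm $1$. Then $\varphi_{\lambda,v_0}$ is not square integrable.

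Let $\mu$ be escaping. The vertices $t_\mu^no$ stay within a bounded distance of a geodesic ray. Its end $x$ is neither $0$ nor $\infty$, so $x\in F^\times$. Suppose that $\langle\lambda,\pi(t_\mu)^nv\rangle\neq0$ for infinitely many $n$. Then there is an integer $c$ such that, for infinitely many $k$, the ball $b_k+\varpi^{-c}\mathcal O$ meets $(F^\times)^\kappa x$. For these $k$,
$$
x\in(F^\times)^\kappa\,(1+\varpi^{\kappa k+1})(1+\varpi^{2\kappa k-c}\mathcal O).
$$
Comparing two large such indices $k<k'$, we find that $1+\varpi^{\kappa k+1}$ is congruent to a $\kappa$-th power modulo $\varpi^{\kappa k+2}$. This is impossible, since a $\kappa$-th power involves only exponents divisible by $\kappa$. So every set $\Exp_\mu(\pi,\lambda)$ with $\mu$ escaping is empty, and the analogue of Theorem \ref{main} fails.

\end{document}
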